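\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Db}{\overline{D}}

\begin{document}
\title[Flat ideals, $t$-ideals and quasi-stable domains]
{Flat Ideals, $t$-Ideals and the Classification of Quasi-Stable Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Picozza and Tartarone proved that flat ideals are $t$-ideals, and hence are complete in integrally closed domains. We show that either property characterizes flatness when it is required to persist in extension domains. We then classify the quasi-stable domains: every ideal of $D$ is flat over its endomorphism ring if and only if $D$ is finitely stable and $\Db/D$ is a union of modules of finite length, where $\Db$ is the integral closure. Quasi-stability therefore passes to all overrings, but is not a local property. We also determine the domains in which every ideal, or every finitely generated ideal, is a $t$-ideal of its endomorphism ring.
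\end{abstract}

\maketitle

\section*{Introduction}

In what follows $D$ denotes an integral domain that is not a field, $K$ its quotient field and $\Db$ its integral closure. Apart from prime ideals, an \emph{ideal} of a domain means a nonzero fractional ideal. Local rings need not be Noetherian.

The study of flat ideals by J.D. Sally \& W.V. Vasconcelos \cite{SV} (1975) and by S. Glaz \& W.V. Vasconcelos \cite{GV} (1977) showed that they are $w$-ideals, and led to the conjecture that they are complete when $D$ is integrally closed. G. Picozza \& F. Tartarone \cite{PT} (2010) settled the conjecture by proving that flat ideals are $t$-ideals. A topological proof of the conjecture was later given by C.A. Finocchiaro \& D. Spirito \cite{FS} (2016).

The paper \cite{PT} also connects flatness with stability. An ideal $I$ is \emph{stable} if it is invertible over $(I:I)$, and \emph{quasi-stable} if it is flat over $(I:I)$. A domain is stable or quasi-stable if all its ideals are, and \emph{finitely stable} if its finitely generated ideals are stable. Finitely stable domains were characterized by D.E. Rush \cite{Rush} (1995) and B. Olberding \cite{OFS} (2014); see also S. Gabelli \& M. Roitman \cite{GR} (2019). It is shown in \cite{PT} that the quasi-stable domains lie strictly between the stable and the finitely stable ones, and that they agree with the latter in the Noetherian and in the integrally closed case. Three problems are left open there: whether quasi-stability passes to every overring, whether it can be checked locally, and whether finite stability amounts to each ideal, or each finitely generated ideal, being a $t$-ideal of its endomorphism ring. We solve all three.

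In Section~\ref{sec:flat} we turn the two theorems of \cite{PT} on flat ideals into equivalences (Theorem~\ref{thm:flat}). An ideal is flat exactly when it generates a $t$-ideal, or just a $w$-ideal, in every domain containing $D$. If $D$ is integrally closed, this happens exactly when it generates a complete ideal in every integrally closed domain containing $D$.

In Section~\ref{sec:fs} we prove that $D$ is finitely stable if and only if each finitely generated ideal $I$ is a $t$-ideal of $(I:I)$ (Theorem~\ref{thm:fs}). We also collect the local tools needed afterwards.

Section~\ref{sec:qs} contains the classification of quasi-stable domains (Theorem~\ref{thm:qs}):
\begin{quote}
\emph{A domain $D$ is quasi-stable if and only if it is finitely stable and $D/(D:_Dx)$ is Artinian for every $x\in\Db$.}
\end{quote}
In that case every nonzero $D$-submodule of $K$ is flat over its endomorphism ring, so all overrings are quasi-stable. We also obtain the exact local-global principle (Corollary~\ref{cor:local}).

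In Section~\ref{sec:t} we classify the domains in which every ideal is a $t$-ideal of its endomorphism ring (Theorem~\ref{thm:t}). Examples show that they lie strictly between the quasi-stable and the finitely stable domains, and that a locally stable domain need not be quasi-stable. One of the examples corrects \cite[Example 2.9]{PT}. Statements of \cite{PT} are numbered as in its arXiv version.

\section{Flat ideals and extension domains}\label{sec:flat}

For $A,B\subseteq K$ we write $(A:B)=\{z\in K\mid zB\subseteq A\}$, and for a subring $E$ of $K$ and $x\in K$ we write $(A:_Ex)=\{e\in E\mid ex\in A\}$. For an ideal $J$ of $D$, put $J^{-1}=(D:J)$ and $J_v=(J^{-1})^{-1}$. An ideal $I$ is
\begin{itemize}
\item \emph{divisorial} if $I=I_v$;
\item a \emph{$t$-ideal} if $J_v\subseteq I$ for all finitely generated ideals $J\subseteq I$;
\item a \emph{$w$-ideal} if $(I:J)=I$ for all finitely generated ideals $J$ with $J^{-1}=D$;
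\item \emph{complete} if $I=\bigcap IV$, where $V$ ranges over the valuation overrings of $D$.
\end{itemize}
Divisorial ideals are $t$-ideals, and $t$-ideals are $w$-ideals.

The facts in the next lemma are standard (cf.\ \cite[Lemma 1.3 and Proposition 3.2]{PT} and \cite[Lemma 2.1]{SV}).

\begin{lemma}\label{lem:flat}
Let $X$ be a nonzero $D$-submodule of $K$.
\begin{enumerate}
\item[(a)] $X$ is flat if and only if $1\in XJ^{-1}$ for every finitely generated ideal $J\subseteq X$.
\item[(b)] If $X$ is flat and $T$ is a domain containing $D$, then $XT$ is flat over $T$.
\item[(c)] If $X$ is flat and $(D,M)$ is local, then $X=MX$ or $X$ is principal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J=(a_1,\dots,a_r)\subseteq X$, with all $a_i\ne0$. If $X$ is flat, multiplication by $X$ preserves finite intersections, so $XJ^{-1}=\bigcap a_i^{-1}X$ contains $1$. Conversely, let $1=\sum u_jz_j$ with $u_j\in X$ and $z_j\in J^{-1}$. Then $a_i=\sum_j(z_ja_i)u_j$, and any relation $\sum d_ia_i=0$ gives $\sum_id_i(z_ja_i)=0$ for all $j$. This is the equational criterion for flatness.

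(b) A finitely generated ideal $H\subseteq XT$ of $T$ is contained in $JT$ for some finitely generated $J\subseteq X$, and $1\in XJ^{-1}\subseteq XT(T:H)$.

(c) Let $a\in X\setminus MX$ and $b\in X$, and write $1=\sum u_jz_j$ as above for $J=(a,b)$. Since $a=\sum(z_ja)u_j$, some $z_ja$ is a unit of $D$. Thus $b=a(z_jb)/(z_ja)\in aD$.
\end{proof}

\begin{theorem}\label{thm:flat}
The following conditions are equivalent for an ideal $I$ of $D$:
\begin{enumerate}
\item[(i)] $I$ is flat.
\item[(ii)] $IT$ is a $t$-ideal of $T$ for every domain $T\supseteq D$.
\item[(iii)] $IT$ is a $w$-ideal of $T$ for every domain $T\supseteq D$.
\end{enumerate}
If $D$ is integrally closed, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $IT$ is a complete ideal of $T$ for every integrally closed domain $T\supseteq D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Flat ideals are $t$-ideals, and are complete in integrally closed domains \cite[Theorems 1.4 and 1.7]{PT}. So (i) implies (ii) and (iv) by Lemma~\ref{lem:flat}(b). Clearly (ii) implies (iii).

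For the converses we may assume $I\subseteq D$. Fix $J=(a_1,\dots,a_r)\subseteq I$, with all $a_i\neq0$. It suffices to find a domain $T\supseteq D$, an element $z\in IT$ and a $D$-linear map $\varphi\colon T\to J^{-1}$ with $\varphi(z)=1$. Indeed, then $1\in IJ^{-1}$, and Lemma~\ref{lem:flat}(a) applies.

(iii)$\Rightarrow$(i) Let $A=D[U_1,U_2]$ be a polynomial ring, and put
$$\Sigma=\Bigl\{(h,p,q)\in A\oplus A^r\oplus A^r\ \Big|\ U_1h=\sum a_ip_i,\ \ U_2h=\sum a_iq_i\Bigr\}.$$
Let $L=\operatorname{Hom}_A(\Sigma,A)$ and let $\ell\in L$ be the first coordinate. Then $U_1\ell,U_2\ell\in JL$. If $e_1,\dots,e_r$ is the standard basis of $A^r$, then $\sigma_i=(a_i,U_1e_i,U_2e_i)\in\Sigma$. With $\kappa=a_je_i-a_ie_j$ we have
$$a_j\sigma_i-a_i\sigma_j=U_1(0,\kappa,0)+U_2(0,0,\kappa)\in(U_1,U_2)\Sigma.$$
Hence, for $f\in L$, the constant term of $a_i^{-1}f(\sigma_i)$ does not depend on $i$. Call it $\psi(f)$. This defines a $D$-linear map $\psi\colon L\to J^{-1}$ with $\psi(\ell)=1$.

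Embed the torsion-free $A$-module $L$ in a sufficiently large field $F\supseteq A$, and consider the subring
$$T=A+LZ+Z^2F[Z]$$
of the polynomial ring $F[Z]$. We have $U_1^{-1}A\cap U_2^{-1}A=A$. Also $U_1^{-1}L\cap U_2^{-1}L=L$, because $U_2f=U_1g$ with $f,g\in L$ forces $f(\Sigma)\subseteq U_1A$. Thus $(T:(U_1,U_2)T)=T$. The element $z=\ell Z$ satisfies $U_1z,U_2z\in IT$, so $z\in IT$ by (iii). Define $\varphi$ by applying $\psi$ to the coefficient of $Z$.

(iv)$\Rightarrow$(i) Let $U=(U_1,\dots,U_r)$ be indeterminates, let $f=\sum a_i^2U_i$ and $z=\sqrt f$, and let $T$ be the integral closure of $D[U]$ in the quadratic extension $K(U,z)$ of $K(U)$. Since $z^2\in(IT)^2$, condition (iv) gives $z\in IT$.

The ring $K[U,z]=K[U_2,\dots,U_r,z]$ is a polynomial ring over $K$, so it contains $T$. Each element of $T$ is therefore uniquely of the form $p+qz$ with $p,q\in K[U]$. Its trace $2p$ and its norm $p^2-q^2f$ lie in the integrally closed domain $D[U]$. Let $p_0,q_0$ be the constant terms of $p,q$, and let $p_i$ be the coefficient of $U_i$ in $p$. Then
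$$2p_i\in D,\qquad p_0^2\in D,\qquad 2p_0p_i-q_0^2a_i^2\in D.$$
It follows in turn that $p_0$, $(q_0a_i)^2$ and $q_0a_i$ belong to $D$. So $\varphi(p+qz)=q_0$ is the required map.
\end{proof}

\begin{remark}
Overrings do not suffice in Theorem~\ref{thm:flat}. Let $k$ be a field, $V=k(U)[[Z]]$, $M=ZV$ and $D=k+M$. This domain is integrally closed, and $M$ is not flat by Lemma~\ref{lem:flat}(c). Every overring $T\ne K$ lies in $V$, because $\bigcup_nz^nM=K$ for $z\notin V$. Thus $MT=M=MV$ is complete in $T$. It is also divisorial in $T$, since $M=(T:V)$ when $T\neq V$.
\end{remark}

\section{Finitely stable domains}\label{sec:fs}

A ring extension $R\subseteq S$ is \emph{quadratic} if $xy\in R+Rx+Ry$ for all $x,y\in S$. Equivalently, every $R$-module between $R$ and $S$ is a ring. We shall use the following result of Rush \cite{Rush} and Olberding \cite[Corollary 5.11]{OFS}, often without mention.

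\begin{theorem}\label{thm:RO}
A domain $D$ is finitely stable if and only if $D\subseteq\Db$ is quadratic, $\Db$ is a Pr\"ufer domain, and at most two maximal ideals of $\Db$ lie over each maximal ideal of $D$.
\end{theorem}

In particular, finite stability passes to localizations and to rings between $D$ and $\Db$. The next theorem answers the finitely generated form of \cite[Question 2.5]{PT}. It shows that the finiteness assumption on $((I:I):I)$ in \cite[Proposition 2.4]{PT} is unnecessary.

\begin{theorem}\label{thm:fs}
The following conditions are equivalent for a domain $D$:
\begin{enumerate}
\item[(i)] $D$ is finitely stable.
\item[(ii)] Every finitely generated ideal $I$ is a $t$-ideal of $(I:I)$.
\item[(iii)] $(I^2:I)=I$ for every finitely generated ideal $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Invertible ideals are divisorial.

(ii)$\Rightarrow$(iii) Being finitely generated, $I$ is divisorial over $E=(I:I)$. If $yI\subseteq I^2$ and $z\in(E:I)$, then $yzI\subseteq zI^2\subseteq I$. Hence $y\in(E:(E:I))=I$.

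(iii)$\Rightarrow$(i) We verify the conditions of Theorem~\ref{thm:RO}. They can be checked locally and (iii) localizes, so let $(D,M)$ be local, with residue field $k$. Observe that if $H$ is a finitely generated ideal contained in a ring $T$ and $H^2=T$, then $T\subseteq(H^2:H)=H$, so $H=T$.

Let $x,y\in\Db$ and $I=D+Dx+Dy$. Then $I^{2^n}=D[x,y]$ for large $n$. Repeated use of the observation gives $I=D[x,y]$. So $D\subseteq\Db$ is quadratic.

Let $0\ne x\in K$ and $I=(1,x,x^3,x^4)$. Then $I^2=(1,x,x^2,\dots,x^8)$, so $x^2\in(I^2:I)=I$. Thus $x$ is a root of a polynomial over $D$ with a unit coefficient. By the $u,u^{-1}$ lemma \cite[Theorem 67]{Kap}, each localization of $\Db$ at a maximal ideal contains $x$ or $x^{-1}$. So $\Db$ is Pr\"ufer.

Suppose that $\Db$ has three distinct maximal ideals. Choose $a,b\in\Db$ whose residues modulo them are $(0,1,1)$ and $(1,0,1)$. The residues of $1,a,b$ form a basis of $k^3$, so the ring $T=D+Da+Db$ satisfies $T/MT\cong k^3$. The residues of $a^2,b^2,ab$ also span $k^3$, so $(Da+Db)^2=T$ by Nakayama's lemma. The observation gives $T=Da+Db$, which contradicts $\dim_kT/MT=3$.
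\end{proof}

\begin{remark}
Stable ideals satisfy $(I^{n+1}:I^n)=I$ for all $n$, and denominators can be cleared in (iii). So Theorem~\ref{thm:fs} also says that $D$ is finitely stable exactly when its finitely generated integral ideals are Ratliff--Rush closed. For Noetherian rings this condition was studied by Heinzer, Lantz and Shah \cite{HLS}, and $(1,x,x^3,x^4)$ is the usual test ideal of that theory. The fact that the condition forces $\Db$ to be Pr\"ufer is due to Mimouni \cite{Mim}.
\end{remark}

For the rest of this section, $(R,\m)$ is a local finitely stable domain with quotient field $K\ne R$, residue field $k$ and integral closure $S$. A module is \emph{uniserial} if its submodules form a chain. Part (b) below is a case of Handelman's description of quadratic algebras \cite[Lemma 5]{Han}. A statement close to (g) appears in \cite{GR} for stable $\m$.

\begin{lemma}\label{lem:local}
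With this notation:
\begin{enumerate}
\item[(a)] If $c\in K$, $a\in cS$ and $x\in S$, then $ax\in Ra+Rc+Rcx$.
\item[(b)] If $S$ has two maximal ideals and $u$ lies in exactly one of them, then $S=R+Ru$. Hence every ring $B$ with $R\subseteq B\subsetneq S$ is local.
\item[(c)] If $a,b\in K$ and $aS,bS$ are incomparable, then $Ra+Rb=(a+b)S$. For every nonzero $R$-submodule $X$ of $K$, the module $XS$ is the directed union of the $cS$ with $c\in X$. If $XS=cS$ with $c\in X$, then $c^{-1}X$ is a ring between $R$ and $S$.
\item[(d)] The module $(R+Rx)/R$ is uniserial for each $x\in S$.
\item[(e)] If $(V,\n)$ is the localization of $S$ at a maximal ideal, then $\n^2\subseteq\m V$.
\item[(f)] If $C\subseteq R$ is an ideal with radical $\m$, then $(C:C)\subseteq S$.
\item[(g)] If $0\ne m\in\m$ and $S\not\subseteq R[1/m]$, then $R[1/m]$ is a fractional ideal of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
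(a) Write $a=cs$, and multiply $sx\in Rs+R+Rx$ by $c$.

(b) For $y\in S$, the finite $R$-algebra $T=R+Ru+Ry$ has exactly two maximal ideals. So $T/\m T=A_1\times A_2$ with $A_1,A_2$ local. If $\alpha$ is a unit of $A_1$, then $(\alpha,0)^2=\lambda+\mu(\alpha,0)$ with $\lambda,\mu\in k$, whence $\lambda=0$ and $\alpha=\mu$. Thus $A_1=k$, and likewise $A_2=k$. The images of $1$ and $u$ span $k\times k$, so $T=R+Ru$ by Nakayama's lemma. This proves $S=R+Ru$. A nonlocal ring between $R$ and $S$ contains such an element $u$.

(c) Incomparability means that $S$ has two maximal ideals, whose valuations can be numbered so that $v_1(a)<v_1(b)$ and $v_2(a)>v_2(b)$. Apply (b) to $u=a/(a+b)$. Thus, for arbitrary $a,b\in K$, the module $aS+bS$ is generated by one of $a$, $b$, $a+b$. This gives the second assertion. The last holds because $R\subseteq c^{-1}X\subseteq S$.

(d) Let $a,b\in R$. If $a\in bS$, then $ax\in R+Rbx$ by (a). If $aS$ and $bS$ are incomparable, then $ax,bx\in R$ by (c). So any two cyclic submodules are comparable.

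(e) Let $y\in S\cap\n$ and write $y^2=r_0+r_1y$ with $r_0,r_1\in R$. Then $r_0\in\m$. If $r_1\in\m$, then $y^2\in\m V$. Otherwise $y=r_0/(y-r_1)\in\m V$. Since $V$ is a valuation domain, the squares $y^2$ generate $\n^2$.

(f) For $(V,\n)$ as in (e), the radical of $CV$ is $\n$. If $z\in(C:C)\setminus V$, then $z^{-n}\in CV$ for some $n$, and $1\in z^nCV\subseteq CV$, which is absurd.

(g) Choose $x\in S\setminus R[1/m]$ and $0\ne c\in(R:_Rx)$, and let $n\geq1$. Since $m^nx\notin R$, part (a) excludes $m^n\in cS$, and part (c) shows that $m^nS$ and $cS$ are comparable. So $y=c/m^n\in S$. By (a), $cy\in Rc+Rm^n+Rm^ny\subseteq R$. Hence $c^2R[1/m]\subseteq R$.
\end{proof}

\begin{lemma}\label{lem:modules}
Let $X$ be a nonzero $R$-submodule of $K$.
\begin{enumerate}
\item[(a)] If $\m XS\ne XS$, then either $X=XS$, or $X=cB$ for some $c\in X$ and some ring $B$ between $R$ and $S$.
\item[(b)] If $x\in S$ and $(R:_Rx)XS=XS$, then $xX\subseteq X$.
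\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:local}(c) we may assume that $XS$ is not principal over $S$. For some localization $(V,\n)$ of $S$ at a maximal ideal we have $\m XV\ne XV$. By Lemma~\ref{lem:local}(e), $\n XV\ne XV$, so $XV$ is principal over $V$.

Let $c\in X$. By directedness there are $a,b\in X$ with $aV=XV$ and $cS\subseteq aS\subsetneq bS$. Then $a/b$ is a unit of $V$ but not of $S$. Lemma~\ref{lem:local}(b) gives $bS=Rb+Ra\subseteq X$. Hence $cS\subseteq X$.

(b) Let $a\in X$. By Lemma~\ref{lem:local}(c), $a\in cS$ for some $c\in(R:_Rx)X$. As $a,c,cx\in X$, Lemma~\ref{lem:local}(a) gives $ax\in X$.
\end{proof}

\section{Quasi-stable domains and their overrings}\label{sec:qs}

A quasi-stable domain is finitely stable, and its localizations are quasi-stable \cite[Proposition 2.4 and Corollary 3.10]{PT}. Below, subscripts $M$ and $N$ denote localization at maximal ideals of $D$. The difficulty in passing from local to global is that $(I:I)_M$ can be smaller than $(I_M:I_M)$. The following condition controls the integral part of the difference.

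\begin{definition}
A maximal ideal $M$ of $D$ is \emph{tame} if for each $x\in\Db$ there are $s\in D\setminus M$ and $n\ge1$ such that $sM^nx\subseteq D$.
\end{definition}

\begin{proposition}\label{prop:tame}
Let $M$ be a tame maximal ideal of a finitely stable domain $D$. Let $X$ be a nonzero $D$-submodule of $K$, and put $B=(X:X)\cap\Db$. Then $X_M$ is flat over $B_M$.
\end{proposition}

\begin{proof}
Put $R=D_M$, $\m=MR$ and $S=\Db_M$. For each $x\in S$, the ideal $(R:_Rx)$ contains a power of $\m$. By the two parts of Lemma~\ref{lem:modules}, $X_M$ is either a module over the Pr\"ufer domain $S$, or is principal over a ring between $R$ and $S$. In both cases it is flat over $B'=(X_M:X_M)\cap S$.

Clearly $B_M\subseteq B'$. For the converse it suffices to consider $x\in B'\cap\Db$. By tameness there is $s\in D\setminus M$ with $sx\in D_N$ for all $N\ne M$. Then $sxX\subseteq X$ holds locally at every maximal ideal. So $sx\in B$ and $x\in B_M$.
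\end{proof}

For the opposite direction we test flatness on ideals of a special form.

\begin{lemma}\label{lem:test}
Let $T$ be an overring of $D$ that is finitely generated as a $D$-module, and let $Y$ be an ideal containing $1$. Put $X=Y+T$ and $E=(X:X)$. If $X$ is flat over $E$, then $T\subseteq YE$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:flat}(a), applied over $E$ to $TE\subseteq X$, gives $1\in X(E:T)$. Since $XT=YT$, we get $T\subseteq YT(E:T)\subseteq YE$.
\end{proof}

\begin{proposition}\label{prop:localqs}
Let $(R,\m)$ be a local quasi-stable domain, not a field, with integral closure $S$.
\begin{enumerate}
\item[(a)] If $Y$ is an ideal of $R$ with $\m Y=Y$, then $YS=Y$.
\item[(b)] For each $x\in S$, the module $(R+Rx)/R$ has finite length.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $0\ne a\in Y$ and $x\in S$. To prove $ax\in Y$ we may divide by $a$, and so assume $a=1$. Apply Lemma~\ref{lem:test} with $T=R+Rx$ and $X=Y+Rx$. It gives
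$$x\in YE=\m YE\subseteq\m X=Y+\m x.$$
Hence $x\in Y$.

(b) Put $C=(R:_Rx)$. By Lemma~\ref{lem:local}(d) it is enough to show that $C$ contains a power of $\m$.

Let $0\ne m\in\m$. If $S\not\subseteq R[1/m]$, then $R[1/m]$ is an ideal by Lemma~\ref{lem:local}(g), and so it is an $S$-module by (a), a contradiction. Therefore $\m\subseteq\sqrt C$.

If $\m S=\m$, then $\m\subseteq C$. Otherwise $E=(\m:\m)$ is properly contained in $S$ and is local, by Lemma~\ref{lem:local}(f) and (b). The ideals of $E$ are ideals of $R$, so $E$ is quasi-stable. Let $\m_E$ be its maximal ideal. Part (a), applied to $E$, shows that $\m_E\m\ne\m$. As $\m$ is flat over $E$, Lemma~\ref{lem:flat}(c) gives $\m=mE$ for some $m\in\m$. Then $\m^{n+1}=m^n\m\subseteq C$ for large $n$.
\end{proof}

\begin{theorem}\label{thm:qs}
The following conditions are equivalent for a domain $D$:
\begin{enumerate}
\item[(i)] $D$ is quasi-stable.
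\item[(ii)] $D$ is finitely stable, and $D/(D:_Dx)$ is Artinian for every $x\in\Db$; that is, every cyclic submodule of $\Db/D$ has finite length.
\item[(iii)] Every nonzero $D$-submodule $X$ of $K$ is flat over $(X:X)\cap\Db$, and hence over $(X:X)$.
\item[(iv)] Every overring of $D$ is quasi-stable.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(iii) Each $(D:_Dx)$ with $x\in\Db$ contains a finite product of maximal ideals, so every maximal ideal is tame. Since flatness can be checked at the maximal ideals of $D$, the assertion follows from Proposition~\ref{prop:tame} and Lemma~\ref{lem:flat}(b).

(iii)$\Rightarrow$(iv)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(ii) Fix $x\in\Db$, and put $T=D+Dx$ and $C=(D:_Dx)$. By Proposition~\ref{prop:localqs}(b), the localizations of $D/C\cong T/D$ at maximal ideals have finite length. So the set $\Omega$ of primes containing $C$ consists of maximal ideals, and it suffices to prove that $\Omega$ is finite.

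Suppose that it is infinite. As the spectrum of a zero-dimensional ring, $\Omega$ is a compact Hausdorff space with a basis of clopen sets. It has a non-isolated point $M$. Fix $0\ne c\in C$. We construct clopen neighbourhoods $\Omega=\Omega_0\supseteq\Omega_1\supseteq\cdots$ of $M$, points $N_n\in\Omega_{n-1}\setminus\Omega_n$ and elements $y_n\in c^{-2}D$ such that
\begin{equation}\label{eq:y}
T_{N_n}\subseteq y_nD_{N_n},\qquad y_n\in D_N\ \text{ for all }N\in\Omega_n\cup\{N_1,\dots,N_{n-1}\}.
\end{equation}

At step $n$, choose $N_n\in\Omega_{n-1}\setminus\{M\}$ and put $R=D_{N_n}$. Choose $a\in N_n$ outside $M,N_1,\dots,N_{n-1}$. After replacing $a$ by a power, we have $a\in CR$. Let $J=Ra+Rc$. By Lemma~\ref{lem:local}(c), there is $d\in J$ such that $d^{-1}J$ is a ring. Then $J^2=dJ\subseteq dR$. So there is $s\in D\setminus N_n$ for which $y_n=s/d$ satisfies $a^2y_n\in D$ and $c^2y_n\in D$. Since $d\in CR$, we have $T_{N_n}\subseteq d^{-1}R=y_nR$. Let $\Omega_n\subseteq\Omega_{n-1}$ be a clopen neighbourhood of $M$ no member of which contains $a$. Then $N_n\notin\Omega_n$, and \eqref{eq:y} holds.

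Now put
$$Y=D+\sum_{n\ge1}Dy_n,\qquad X=Y+T\subseteq c^{-2}D,\qquad E=(X:X).$$
By \eqref{eq:y}, $y_j\in D_{N_n}$ for $j\ne n$, and so $X_{N_n}=y_nD_{N_n}$. Thus $E_{N_n}=D_{N_n}$. This ring does not contain $x$, so $(E:_Dx)\subseteq N_n$ for every $n$. By compactness, some $N\in\bigcap_n\Omega_n$ contains $(E:_Dx)$, that is, $x\notin E_N$. On the other hand $Y_N=D_N$ by \eqref{eq:y}, and Lemma~\ref{lem:test} gives $x\in Y_NE_N=E_N$. This is a contradiction.
\end{proof}

The implication (i)$\Rightarrow$(iv) was known for overrings all of whose ideals are extended from $D$ \cite[Corollary 3.7]{PT}. The next corollary was known for $h$-local domains \cite[Corollary 3.13]{PT}. Example~\ref{ex:order} shows that its finiteness condition cannot be dropped.

\begin{corollary}\label{cor:local}
A domain $D$ is quasi-stable if and only if $D_M$ is quasi-stable for every maximal ideal $M$ and each $x\in\Db$ lies in $D_M$ for all but finitely many $M$. In particular, a locally quasi-stable domain of finite character is quasi-stable.
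\end{corollary}

\begin{proof}
Finite stability is a local property. A ring is Artinian exactly when it has finitely many maximal ideals and its localizations at them are Artinian. Now apply Theorem~\ref{thm:qs} to $D$ and to each $D_M$.
\end{proof}

\section{$t$-ideals of endomorphism rings}\label{sec:t}

We say that $D$ is an \emph{endo-$t$ domain} if every ideal $I$ of $D$ is a $t$-ideal of $(I:I)$. Quasi-stable domains have this property by \cite[Theorem 1.4]{PT}. The remaining form of \cite[Question 2.5]{PT} asks whether the endo-$t$ domains are the finitely stable ones. It was motivated by Olberding's theorem that $D$ is stable exactly when every ideal is divisorial over its endomorphism ring \cite[Theorem 3.5]{Olb}. We show that two more conditions are needed.

By Theorem~\ref{thm:fs}, endo-$t$ domains are finitely stable. Beyond this, we use the property only through the following test.

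\begin{lemma}\label{lem:ttest}
Let $I$ be a $t$-ideal of $E=(I:I)$, and let $a,x,y\in K$ with $a\neq0$. If $a,ax\in I$ and $(E:_Ex)y\subseteq E$, then $ay\in I$.
\end{lemma}

\begin{proof}
Since $(E:E+Ex)=(E:_Ex)$, the element $ay$ lies in the divisorial closure over $E$ of $Ea+Eax\subseteq I$.
\end{proof}

\begin{proposition}\label{prop:punctured}
Let $D$ be an endo-$t$ domain. Then $\Db\subseteq D_M[1/m]$ for every maximal ideal $M$ and every nonzero $m\in M$. Consequently $D_P$ is a valuation domain for every nonmaximal prime $P$.
\end{proposition}

\begin{proof}
Put $R=D_M$ and $Y=R[1/m]$, and suppose that $x\in\Db\setminus Y$. Let $X=Y+Rmx$. Then $x\notin X$, because $1-rm$ is a unit for every $r\in R$. By Lemma~\ref{lem:local}(g), $cX\subseteq R$ for some nonzero $c\in D$. Put
$$T=D+Dx,\qquad I=X\cap c^{-1}T,\qquad E=(I:I).$$
Then $I$ is an ideal of $D$ containing $1$ and $mx$, and $I_M=X$.

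Let $e\in(E:_Emx)$. Since $Y=mY$, we have $xX\subseteq Y+Yx\subseteq X+mxX$, and hence $exX\subseteq X$. Also $exI\subseteq xI\subseteq c^{-1}T$. Therefore $ex\in E$. Lemma~\ref{lem:ttest} now gives $x\in I\subseteq X$, a contradiction.

If $P\subsetneq M$, take $m\in M\setminus P$. Then $D_P$ is a local overring of the Pr\"ufer domain $\Db$, so it is a valuation domain.
\end{proof}

\begin{proposition}\label{prop:nonuniserial}
Let $D$ be an endo-$t$ domain and $M$ a maximal ideal. If $\Db_M/D_M$ is not a uniserial $D_M$-module, then $M$ is tame.
\end{proposition}

\begin{proof}
Put $R=D_M$, $\m=MR$ and $V=\Db_M$. By Lemma~\ref{lem:local}(d), $V/R$ is not cyclic. By Lemma~\ref{lem:local}(b), $V$ is therefore a valuation domain. Let $\n$ be its maximal ideal.

We have $V=R+\n$. Indeed, suppose $u\in V\setminus(R+\n)$. For each $y\in V$, the quadratic property gives $r\in R$ with $(u-r)y\in R+Ru$. The element $u-r$ is a unit of $V$, hence of the ring $R+Ru$ by integrality. So $V=R+Ru$, a contradiction.

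\smallskip
\emph{Step 1: $\m V$ is principal.} Suppose not. Since $\n^2\subseteq\m V\subseteq\n$, the ideal $\n$ is not principal either, and so $\n=\n^2=\m V$. Choose two elements of $\n$ generating incomparable submodules of $V/R$. Both lie in $aV$ for some $a\in M$. After multiplying by a unit of $R$, we can write them as $ax$ and $ay$ with $x,y\in\Db$. Put
$$X=\m+Rax+\m ay\subseteq\n.$$
Incomparability gives $ay\notin X$ and $ax\notin R+\m X$. Let $T=D+Dx+Dy$, $I=X\cap T$ and $E=(I:I)$. Then $a,ax\in I$ and $I_M=X$.

Let $e\in(E:_Ex)$, so that $eX\subseteq X$ and $exX\subseteq X$. If $e\notin aV$, then $a/e\in\n=\m^2V$, so $a\in cV$ for some $c=emm'$ with $m,m'\in\m$. Both $c$ and $cx$ lie in $\m X$. Lemma~\ref{lem:local}(a) then gives $ax\in R+\m X$, which is false. So $e\in aV$.

For each $b\in X$ we now have $eb\in amV$ for some $m\in\m$. By Lemma~\ref{lem:local}(a),
$$eby\in Reb+Ram+Ramy\subseteq X.$$
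Thus $eyX\subseteq X$. Also $eyI\subseteq yI\subseteq T$, so $ey\in E$. Lemma~\ref{lem:ttest} gives $ay\in I\subseteq X$, a contradiction.

\smallskip
\emph{Step 2: the socle of $V/R$ has length at least $2$.} Write $\m V=mV$ with $m\in M$. Since $m^{-1}\m$ is a ring, $\m^{n+1}=m^n\m$ for all $n$. By Proposition~\ref{prop:punctured}, each element of $V/R$ is killed by a power of $m$, hence by a power of $\m$. By Lemma~\ref{lem:local}(a), the kernel of $m$ on $V/R$ is killed by $\m$, so it equals the socle.

If the socle had length at most $1$, the kernel of $m^n$ would have length at most $n$. Any element killed by $m^n$ but not by $m^{n-1}$ would then generate this kernel. All cyclic submodules of $V/R$ would be comparable, against the hypothesis.

\smallskip
\emph{Step 3: an auxiliary claim.} Let $x,u\in\Db$ satisfy $\m u\subseteq R$ and $u\notin R+Rx$. Let $B$ be one of the rings $D$ and $D+Mu$, and assume that $u\in B_N+D_Nx$ for all $N\ne M$. We claim that there is $s\in D\setminus M$ such that $sx\in B_N$ for all $N\neq M$.

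Note that $B_M=R$. Choose $a\in D$ with $ax\in D$ and $aR=m^nR$ for some $n$. Put
$$I=B\cap a(R+Rx),\qquad E=(I:I).$$
Then $I$ is an ideal of $D$, with $I_M=a(R+Rx)$, and so $E_M\subseteq R+Rx$. Since $M^{n+1}B\subseteq I$, we have $I_N=B_N$ for $N\ne M$. As $B\subseteq E$, it follows that $E_N=B_N$ for $N\ne M$.

We have $a,ax\in I$ and $au\notin I$. By Lemma~\ref{lem:ttest} there is $e\in E$ with $ex\in E$ and $eu\notin E$. The assumption on $u$ gives $eu\in E_N$ for all $N\ne M$, so $eu\notin E_M$. Since $E_M+Ru$ is a ring, $(e-r)u\in E_M$ for some $r\in R$. Here $r$ is a unit, because $\m u\subseteq R$ and $eu\notin E_M$. On the other hand, $e-r$ is not a unit of the local ring $E_M$, because $u\notin E_M$. So $e$ is a unit of $E_M$, and $x\in E_M$. Any $s\in D\setminus M$ with $sx\in E$ proves the claim.

\smallskip
\emph{Step 4: $M$ is tame.} Choose $u_1,u_2\in\Db$ representing linearly independent elements of the socle of $V/R$. Apply the claim to $(x,u,B)=(u_2,u_1,D+Mu_1)$. It gives $s\in D\setminus M$ with $su_2\in D_N+D_Nu_1$ for all $N\ne M$. We may then apply it to $(x,u,B)=(u_1,su_2,D)$, and obtain $s'\in D\setminus M$ with $s'u_1\in D_N$ for all $N\ne M$. By symmetry, after multiplying by elements of $D\setminus M$ we may assume that $u_1,u_2\in D_N$ for all $N\ne M$.

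Let $x\in\Db$ be arbitrary. As $(R+Rx)/R$ is uniserial, some $u_i$ lies outside $R+Rx$. The claim, applied to $(x,u_i,D)$, gives $s''\in D\setminus M$ with $s''x\in D_N$ for all $N\ne M$. Choose $n$ with $\m^nx\subseteq R$. Then $s''M^nx\subseteq D$, since this holds locally.
\end{proof}

The uniserial case is covered by the following proposition.

\begin{proposition}\label{prop:uniserial}
Let $(R,\m)$ be a local finitely stable domain, not a field, with integral closure $S$. Assume that $S/R$ is uniserial and that $(R:_Rx)$ has radical $\m$ for each $x\in S\setminus R$. Then, in every overring $B$ of $R$, all finitely generated ideals are divisorial.
\end{proposition}

\begin{proof}
If $S\subseteq B$, then $B$ is Pr\"ufer and the assertion is clear. Assume $S\not\subseteq B$. If $\m$ generated the unit ideal of $BS$, so would every $(R:_Rx)$ with $x\in S$, and Lemma~\ref{lem:modules}(b) would give $S\subseteq B$. So Lemma~\ref{lem:modules}(a) applies, and $B=cB'$ for a ring $B'\subseteq S$. Taking endomorphism rings gives $B=B'\subsetneq S$. Thus $B$ is local, and it inherits the hypotheses on $R$. We may assume $B=R$.

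By Lemma~\ref{lem:local}(c) and uniseriality, every finitely generated ideal is a scalar multiple of a ring $T=R+Rx$ with $x\in S$. We may assume $x\notin R$. Put $C=(R:T)=(R:_Rx)$, and let $y\in T_v=(R:C)$. Since $CT=C$, we have $yC\subseteq C$, so $y\in S$ by Lemma~\ref{lem:local}(f).

Suppose $y\notin T$. By uniseriality, $x\in R+my$ for some $m\in\m$. Let $n\ge1$ be minimal with $m^n\in C$. Then $m^{n-1}x\in R+m^ny\subseteq R$, which contradicts the choice of $n$. Hence $T_v=T$.
\end{proof}

\begin{theorem}\label{thm:t}
Every ideal of $D$ is a $t$-ideal of its endomorphism ring if and only if the following three conditions hold:
\begin{enumerate}
\item[(a)] $D$ is finitely stable;
\item[(b)] $D_P$ is a valuation domain for every nonmaximal prime $P$;
\item[(c)] for every maximal ideal $M$, either $M$ is tame or $\Db_M/D_M$ is a uniserial $D_M$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
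The conditions are necessary by Theorem~\ref{thm:fs} and Propositions~\ref{prop:punctured} and~\ref{prop:nonuniserial}.

Assume that they hold. Let $I$ be an ideal and $E=(I:I)$. We first check that $I_M$ is a $t$-ideal of $E_M$ for each $M$. If $M$ is tame, then $I_M$ is flat over $E_M$ by Proposition~\ref{prop:tame} and Lemma~\ref{lem:flat}(b), so it is a $t$-ideal. Otherwise $\Db_M/D_M$ is uniserial. By (b), no ideal $(D_M:_{D_M}x)$ with $x\in\Db_M$ lies in a nonmaximal prime. So Proposition~\ref{prop:uniserial} shows that all ideals of $E_M$ are $t$-ideals.

Now let $J\subseteq I$ be a finitely generated ideal of $E$, and let $y\in(E:(E:J))$. Since $(E_M:J_M)=(E:J)_M$, we have $y\in(E_M:(E_M:J_M))\subseteq I_M$ for every $M$. Hence $y\in I$.
\end{proof}

We end by showing that neither of the implications
$$\text{quasi-stable}\ \Longrightarrow\ \text{endo-$t$}\ \Longrightarrow\ \text{finitely stable}$$
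can be reversed, even for local domains.

\begin{example}\label{ex:PT}
\emph{A finitely stable domain that is not endo-$t$.}

Let $\theta$ be an indeterminate, $L=\mathbb F_2(\theta)$ and $k=\mathbb F_2(\theta^2)$. Let $A$ be the localization of $\mathbb F_2[\theta^2]$ at a nonzero prime not containing $\theta^2$. Put $P=ZL[[Z]]$ and $D=A+P$. This is the local finitely stable domain of \cite[Example 2.8]{PT}. It fails condition (b) of Theorem~\ref{thm:t}, because $D_P=k+P$.

Since \cite[Example 2.9]{PT} asserts that this domain is endo-$t$, we give an explicit ideal. Let $I=k+A\theta+P$. If $\alpha+\beta\theta$, with $\alpha,\beta\in k$, multiplies $k+A\theta$ into itself, then $\beta k\subseteq A$. Hence $\beta=0$, and then $\alpha\in A$. Thus $(I:I)=D$. The ideal $J=D+D\theta\subseteq I$ has $J^{-1}=P$, so $J_v\supseteq L[[Z]]$. Therefore $I$ is not a $t$-ideal of $(I:I)$.
\end{example}

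\begin{example}\label{ex:order}
\emph{Endo-$t$ domains that are not quasi-stable.}

Let $A$ be a one-dimensional Pr\"ufer domain in which $2$ is a unit and $-1$ is not a square. Fix $0\ne c\in A$, let $i^2=-1$, and put $D=A+Aci$. Taking traces shows that $A[i]$ is the integral closure of $A$ in $K$. So $\Db=A[i]=D+Di$ is Pr\"ufer, and has at most two maximal ideals over each maximal ideal of $A$. The extension $D\subseteq D+Di$ is quadratic, so $D$ is finitely stable. Moreover
$$\Db/D\cong D/(D:_Di)\cong A/cA.$$
This module is locally uniserial and $\dim D=1$, so $D$ is endo-$t$ by Theorem~\ref{thm:t}. By Theorem~\ref{thm:qs}, $D$ is quasi-stable if and only if $A/cA$ is Artinian.

(1) Take the nondiscrete valuation domain $A=\bigcup_n\mathbb R[[Z^{1/n}]]$ and $c=Z$. Then $D$ is a local endo-$t$ domain that is not quasi-stable.

(2) Take $A=\bigcup_n\mathbb R[Z^{1/2^n},Z^{-1/2^n}]$ and $c=Z-1$. This is a tower of finite unramified extensions of principal ideal domains, so the localizations of $A$ at maximal ideals are discrete valuation rings. Each $D_M$ is therefore Noetherian and finitely stable, hence stable. But $A/cA$ has infinitely many maximal ideals, since the number of distinct real irreducible factors of $U^{2^n}-1$ is unbounded. So $D$ is locally stable, and in particular locally quasi-stable, without being quasi-stable.
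\end{example}

\end{document}
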